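# Intertwining operators and the natural integral forms of affine vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** McRae classified the intertwining operators of an affine vertex operator algebra that map two natural integral forms into the *dual* of a third. He left open what happens when all three forms are natural. We show that over $\mathbb Z$ only the module vertex operators survive, as a case of a theorem on all strongly rational vertex operator algebras. In contrast, at level $\ell\ge2$ his classification holds with three natural forms at every prime $p\equiv\pm1 \pmod{r^\vee(\ell+h^\vee)}$. Outside a list of small levels, it holds at no other prime. The main tool is a Jantzen sum formula for affine Weyl modules at every level. The results also disprove a conjecture of W. Wang.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a simple Lie algebra of rank $r$, with roots $\Phi$, weight lattice $P$, root lattice $Q$, Weyl vector $\rho$ and highest root $\theta$. Normalize $(\theta,\theta)=2$. Put $d_\alpha=(\alpha,\alpha)/2$, $\alpha^\vee=\alpha/d_\alpha$ and $r^\vee=\max_\alpha d_\alpha^{-1}$. Let $Q^\vee\subset P$ be the coroot lattice. Fix an integer $\ell\ge1$ and set
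$$\kappa=\ell+h^\vee,\qquad M=r^\vee\kappa .$$

The irreducible $L_{\widehat{\mathfrak g}}(\ell,0)$-modules $W^\lambda$ are indexed by the set $P_\ell$ of dominant weights with $(\lambda,\theta)\le\ell$. The lowest conformal weight space of $W^\lambda$ is the simple $\mathfrak g$-module $E^\lambda$.

Let $U_{\mathbb Z}$ be Garland's form of $U(\widehat{\mathfrak g})$. The *natural form* of $W^\lambda$ is $\Delta^\lambda=U_{\mathbb Z}v_\lambda$. Let $\nabla^\lambda\supset\Delta^\lambda$ be its dual for the contravariant form with $(v_\lambda,v_\lambda)=1$. This is also the graded dual of the suitably scaled natural form of the contragredient module: both consist of the $w$ such that every vector of $U_{\mathbb Z}w$ has an integral coefficient of $v_\lambda$. The Weyl module $\Delta^\lambda/p\Delta^\lambda$ is irreducible exactly when the two lattices agree over $\mathbb Z_{(p)}$. A subscript $0$ denotes intersection with $E^\lambda$.

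An intertwining operator $\mathcal Y$ of type $\binom{W^\nu}{W^\lambda\,W^\mu}$ is determined by its top component $\pi(\mathcal Y):E^\lambda\otimes E^\mu\to E^\nu$. Call $\mathcal Y$ *rational* if $\pi(\mathcal Y)$ is defined over $\mathbb Q$. The rational operators span all intertwining operators [FZ]. For a subring $R\subset\mathbb Q$, call $\mathcal Y$ *$R$-natural* if
$$\mathcal Y(\Delta^\lambda,x)\Delta^\mu\subset (R\Delta^\nu)\{x\}.$$

### Previous results

McRae proved that integrality can be tested on generators [M, Theorem 3.9]. From this he deduced his main theorem for affine algebras [M, Theorem 5.5]:
$$\mathcal Y(\Delta^\lambda,x)\Delta^\mu\subset\nabla^\nu\{x\}\iff \pi(\mathcal Y)(\Delta^\lambda_0\otimes\Delta_0^\mu)\subset\nabla^\nu_0. \tag{1}$$
He proved an analogue for lattice algebras [M, Theorem 7.9]. In both cases he left open whether nonzero operators exist with the natural form as target [M, Remarks 5.8 and 7.11].

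For simply laced $\mathfrak g$ at level one, De Concini, Kac and Kazhdan [DKK] showed that the basic Weyl module is irreducible exactly when $p\nmid|P/Q|$. Brundan and Kleshchev [BK] computed its Gram determinants. At higher levels, Lai [La] constructed homomorphisms between Weyl modules and obtained families of reducible ones. Wang [W, Conjecture 2] conjectured that all level $\ell$ Weyl modules of $\widehat{\mathfrak{sl}}_2$ are irreducible for odd $p>2\ell^2+\ell-3$. Griffin [Gr] recently developed a general theory of conformal blocks in characteristic $p$.

I know of no earlier answer to McRae's questions, and of no determinant formula or irreducibility theorem valid at general level.

### New results

A *lattice* in a module means the $\mathbb Z$-span of a homogeneous basis. Call a lattice $W_{\mathbb Z}$ in an irreducible module $W$ *tame* if the following holds for all irreducible $X,X'$: the space of intertwining operators of type $\binom{X'}{X\,W}$ is spanned by operators that are integral for $W_{\mathbb Z}$ and some lattices in $X,X'$. McRae's theorems show that natural forms are tame.

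**Theorem 1.** Let $V$ be strongly rational, that is, simple, self-dual, of CFT type, $C_2$-cofinite and rational. Let $\mathcal Y\ne0$ be an intertwining operator of type $\binom{W^3}{W^1\,W^2}$ among irreducible modules. If $\mathcal Y$ is integral for lattices $W^i_{\mathbb Z}$ and $W^3_{\mathbb Z}$ is tame, then $W^1\cong V$.

In particular, for $L_{\widehat{\mathfrak g}}(\ell,0)$ and for positive definite lattice algebras, the only operators among irreducible modules that preserve three natural forms are the integer multiples of the module vertex operators.

The next theorem measures the gap between $\Delta$ and $\nabla$. Let $\Lambda$ be a dominant affine weight of level $\ell$ with finite part $\lambda$. We write $L(\Lambda),\Delta(\Lambda),\nabla(\Lambda)$ for the module and its lattices graded by affine weights. At level $\kappa$, the affine Weyl group $\widehat{\mathsf W}$ acts on $P$ as $\mathsf W\ltimes\kappa Q^\vee$. Define $\operatorname{sg}_\lambda(x)=\det w$ if $x=w(\lambda+\rho)$, and $\operatorname{sg}_\lambda(x)=0$ off this orbit. Let $\tau(k)$ be the number of divisors of $k$.

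**Theorem 2.** For every $\mathfrak g$, $\ell$ and $\Lambda$,
$$\sum_\nu\log[\nabla(\Lambda)_\nu:\Delta(\Lambda)_\nu]\,e^\nu=\sum_{\substack{\mu<\Lambda\\ \text{dominant}}}c(\Lambda,\mu)\operatorname{ch}L(\mu)+\log|P/\kappa Q^\vee|\sum_{k\ge1}\tau(k)\operatorname{ch}L(\Lambda-k\delta).$$
Here, with $y$ the finite part of $\mu+\hat\rho$,
$$c(\Lambda,\mu)=\frac12\sum_{(\alpha,m,n)}\operatorname{sg}_\lambda(y+n\alpha)\log\frac mn. \tag{2}$$
The sum runs over $\alpha\in\Phi$ and integers $m,n\ge1$ such that
$$2d_\alpha mn=|\Lambda+\hat\rho|^2-|\mu+\hat\rho|^2,\qquad m-n\equiv(y,\alpha^\vee)\pmod{\kappa/d_\alpha}. \tag{3}$$

Call a prime $p$ *good* if $p\equiv\pm1\pmod M$ and $(\mathfrak g,\ell)\neq(\mathfrak{sl}_p,1)$.

**Theorem 3.** At a good prime, every Weyl module of level $\ell$ is irreducible. Let $R\subset\mathbb Q$ be a subring in which every non-invertible prime is good. Then
$$\mathcal Y\text{ is $R$-natural}\iff\pi(\mathcal Y)(\Delta_0^\lambda\otimes\Delta_0^\mu)\subset R\Delta_0^\nu .$$
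The $R$-natural operators form a free $R$-module whose rank is the fusion rule.

**Theorem 4.** Assume that the level satisfies the following bound.

| Type | $A$ | $B,C,D$ | $E_6,E_7,F_4,G_2$ | $E_8$ |
|---|---|---|---|---|
| Level | $\ell\ge2$ | $\ell\ge3$ | $\ell\ge6$ | $\ell\ge13$ |

Then the following are equivalent for a prime $p$.

1. $p\equiv\pm1\pmod M$.
2. All Weyl modules of level $\ell$ are irreducible in characteristic $p$.
3. Every rational intertwining operator has a nonzero multiple that is $\mathbb Z_{(p)}$-natural.
4. There are graded $\mathbb Z_{(p)}$-lattices in the spaces $\mathbb Q\Delta^\lambda$, one for each $\lambda\in P_\ell$, such that every rational intertwining operator has a nonzero multiple preserving them.

So in this range, unless $M\in\{4,6\}$, inverting finitely many primes never suffices, whatever forms are chosen. For $\mathfrak{sl}_2$ we have $M=\ell+2$. By Dirichlet's theorem, the irreducibility conjectured by Wang fails for every $\ell\notin\{1,2,4\}$. It holds for those three levels.

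I do not determine the exact set of primes at the levels omitted from Theorem 4. Theorems 1–3 hold at all levels.

## 2. Proof of Theorem 1

We use two results of Huang [H1, H2]. Four-point series of intertwining operators inserted at $1$ and $z$ converge for $0<|z|<1$ and continue analytically along all paths in $\mathbb C\setminus\{0,1\}$. The $V$-modules form a modular tensor category, whose double braiding $c^2$ is the monodromy of these functions.

Let $X,X'$ be irreducible. Let $\mathcal Y'$ be an operator of type $\binom{X'}{X\,W^3}$ that is integral as in the definition of tameness. For homogeneous lattice vectors $u,w_1,w_2$ and a homogeneous integral functional $u'$ on $X'$, we have
$$\langle u',\mathcal Y'(u,1)\mathcal Y(w_1,z)w_2\rangle=z^hF(z),\qquad F\in\mathbb Z[[z]].$$
The Pólya–Carlson theorem [C] says that a power series with integer coefficients, convergent in the unit disc, is either rational or has the unit circle as natural boundary. Hence $F$ is rational, and the four-point function has trivial monodromy around $z=1$. By linearity and tameness, this holds for all vectors and all $\mathcal Y'$.

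Let $g:W^1\boxtimes W^2\to W^3$ correspond to $\mathcal Y$. Suppressing associators, we have shown that
$$(1_X\boxtimes g)\circ(c^2_{X,W^1}\boxtimes1_{W^2})=1_X\boxtimes g$$
holds after composition with every morphism to an irreducible module. By semisimplicity it holds as written.

Take the partial trace over $X$. The partial trace of $c^2_{X,W^1}$ is the scalar $S_{X,W^1}/S_{V,W^1}$. Since $g\neq0$, we obtain
$$S_{X,W^1}/S_{V,W^1}=\dim X=S_{X,V}/S_{V,V}$$
for every irreducible $X$. The $S$-matrix is invertible, so $W^1\cong V$.

For the last assertion, an operator of type $\binom{W^3}{V\,W^2}$ is zero unless $W^2\cong W^3$, and is then $cY_{W^2}$. The operator $Y_{W^2}$ preserves natural forms. Evaluating at the vacuum shows that $cY_{W^2}$ does so only for $c\in\mathbb Z$. ∎

## 3. A vanishing theorem over $\mathbb Z$

We need a form of Kempf vanishing. The idea of deriving such results from Demazure crystals appears, in finite type, in work of Ryom-Hansen [RH] and Woodcock.

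Let $e_i,f_i,h_i$, for $0\le i\le r$, be the Chevalley generators. Let $U^+$ and $U^-$ be the rings generated by the $e_i^{(n)}$ and the $f_i^{(n)}$ respectively. Modules are graded by integral weights, and the Cartan part of $U_{\mathbb Z}$ acts through the grading.

By Garland and Mitzman [Mi, Theorem 4.2.6], $U^\pm$ has a $\mathbb Z$-basis of ordered products, in any fixed order, of elements $x^{(n)}$. Here $x$ runs over the Chevalley basis vectors $x_\alpha t^j$ and $\alpha_i^\vee t^m$ of $\widehat{\mathfrak n}^\pm$. For a real root vector, $x^{(n)}=x^n/n!$. For an imaginary one, $x^{(n)}$ is $x^n/n!$ plus a polynomial of lower degree in imaginary root vectors.

Put $H_j^\pm(Y)=\operatorname{Tor}_j^{U^\pm}(\mathbb Z,Y)$. These graded groups are computed by the bar complex $(\bar U^\pm)^{\otimes j}\otimes Y$, where the bar denotes the augmentation ideal. Let $\mathcal I$ be the category of torsion-free $U_{\mathbb Z}$-modules $Y$ with $Y_{\mathbb Q}$ integrable. Weight spaces may have infinite rank.

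**Lemma 5.** Let $E$ be a weight module for the Kostant form of $\mathfrak{sl}_2$ which is a union of submodules finitely generated over $\mathbb Z$. Put $D=\bigoplus_k\mathbb Ze^{(k)}$.

(a) $\operatorname{Tor}^D_*(\mathbb Z,E)$ vanishes in weight $1$.

(b) $\sum_{n\ge1}e^{(n)}E_{-2n}=\sum_{n\ge1}f^{(n)}E_{2n}$.

*Proof.* (a) We may assume that $E$ is finitely generated, with weights in $[-n,n]$, and induct on $n$. Let $\Delta_n$ be the Weyl lattice generated by a vector of lowest weight $-n$. The kernel and cokernel of the natural map $\Delta_n\otimes E_{-n}\to E$ have weights in $(-n,n)$. So it suffices to treat $\Delta_n\otimes E_{-n}$. In weights at most $1$ this module agrees with $D\otimes E_{-n}$, whose Tor is concentrated in weight $-n$.

(b) The operator $\sigma=\exp(e)\exp(-f)\exp(e)$ maps $E_{2n}$ onto $E_{-2n}$. Apply $\exp(-e)\sigma=\exp(-f)\exp(e)$ to $E_{2n}$ and take components of weight $-2n$. This gives $E_{-2n}\subset\sum_{k\ge2n}f^{(k)}E$. Kostant's commutation formula gives $e^{(n)}f^{(k)}E\subset\sum_{j\ge k-n}f^{(j)}E$. One inclusion follows, and the other is symmetric. ∎

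**Lemma 6.** For $Y\in\mathcal I$ and any dominant $\Lambda$, inclusion induces an isomorphism
$$H_*^+(Y\otimes\mathbb Zv_\Lambda)_0\cong H_*^+(Y\otimes\Delta(\Lambda))_0 .$$

*Proof.* The lattice $\Delta(\Lambda)$ has the canonical basis $G(b)$, indexed by the crystal $B$. Choose a sequence $i_1,i_2,\dots$ containing every index infinitely often. Put $B_0=\{b_\Lambda\}$ and $B_k=\bigcup_{n\ge0}\tilde f_{i_k}^nB_{k-1}\setminus\{0\}$. These Demazure crystals exhaust $B$. We use the following results of Kashiwara [Ka], specialized at $q=1$.

- The span $L_k$ of $G(B_k)$ is $U^+$-stable.
- $B_k$ meets any $i$-string in nothing, in its top element, or in the whole string.
- We have $e_i^{(n)}G(b)=\binom{\varphi_i(b)+n}{n}G(\tilde e_i^nb)$ modulo basis vectors on strictly longer $i$-strings.

Homology commutes with direct limits. It therefore suffices to prove that $H_*^+(Y\otimes N)_0=0$ for $N=L_k/L_{k-1}$.

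Put $i=i_k$ and $D=\bigoplus_n\mathbb Ze_i^{(n)}$. The set $B_k\setminus B_{k-1}$ is a union of $i$-strings with their tops removed. Order these strings by length. Then $N$ has a finite filtration by $D$-modules, each quotient being some $\Delta_m$ with its $h_i$-weights lowered by $1$. By Lemma 5(a),
$$\operatorname{Tor}_*^D(\mathbb Z,E\otimes N)\ \text{ vanishes in $h_i$-weight }0 \tag{4}$$
for every $E$ as in that lemma.

Let $\mathfrak u$ be the sum of the positive root spaces other than that of $\alpha_i$, and put $A=U_{\mathbb Z}\cap U(\mathfrak u)$. The Kostant form of the $i$-th copy of $\mathfrak{sl}_2$ acts locally finitely on $A$ by the adjoint action. By the basis theorem, $U^+=A\otimes D$ is the smash product. Thus the bar resolution of $Y\otimes N$ over $A$ is a resolution by the $U^+$-modules
$$U^+\otimes_D(\bar A^{\otimes j}\otimes Y\otimes N).$$
By Shapiro's lemma and (4), each has zero homology in weight $0$. Hence so does $Y\otimes N$. ∎

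**Proposition 7.** If $\mu<\Lambda$ are dominant, then $H^-_*(\Delta(\Lambda))_\mu=0$.

*Proof.* For arbitrary dominant $\Lambda,\mu$, let $\Delta^-(\mu)$ be the twist of $\Delta(\mu)$ by the Chevalley involution. It has lowest weight $-\mu$. Put $T(\Lambda,\mu)=\Delta(\Lambda)\otimes\Delta^-(\mu)$. Lemma 6 and its mirror image give
$$H^-_*(T(\Lambda,\mu))_0\cong H_*^-(\Delta(\Lambda))_\mu,\qquad H^+_*(T(\Lambda,\mu))_0\cong H_*^+(\Delta^-(\mu))_{-\Lambda}. \tag{5}$$
If $\mu<\Lambda$, the last group vanishes, because all weights of its bar complex are $\ge-\mu$. So it suffices to prove that $H^-_*(Y)_0\cong H^+_*(Y)_0$ for all $Y\in\mathcal I$.

In degree zero, the two functors are the same quotient of $Y_0$, by Lemma 5(b). We now construct a resolution that computes both.

Fix $\zeta=\Lambda-\mu$ and take all $\Lambda(h_i)$ and $\mu(h_i)$ large. Then $\Delta(\Lambda)$ agrees with a free $U^-$-module in weights $\ge\mu$. Likewise $\Delta^-(\mu)$ agrees with a free $U^+$-module in weights $\le-\Lambda$. By (5), $H^\pm_j(T(\Lambda,\mu))_0=0$ for $j>0$.

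The vector $t=v_\Lambda\otimes v_{-\mu}$ generates $T(\Lambda,\mu)$, as one sees by applying first $U^-$ and then $U^+$. Over $\mathbb Q$, its defining relations are that it has weight $\zeta$ and
$$f_i^{\Lambda(h_i)+1}t=e_i^{\mu(h_i)+1}t=0.$$
Indeed, the tensor product of a Verma module and an opposite Verma module is induced from the Cartan subalgebra; compare [Lu, §23.3].

Consequently any $y\in Y_\zeta$ is the image of $t$ under a homomorphism $T(\Lambda,\mu)\to Y$, once $\Lambda$ and $\mu$ are large enough. The category $\mathcal I$ is closed under direct sums and kernels. So $Y$ has a resolution by modules acyclic for both functors, and the same complex computes $H^-_*(Y)_0$ and $H^+_*(Y)_0$. ∎

## 4. Proof of Theorem 2

In finite type, the sum formula is due to Jantzen [J], who used deformed Verma modules. Andersen and Kulkarni [AK] proved it using Euler characteristics of torsion groups. We use both ideas.

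Fix a prime $p$ with valuation $v_p$. It suffices to prove the formula with $v_p$ in place of $\log$.

**Step 1: Euler characteristics.** Let $Y$ be a $U^-$-module with $\bigoplus_{\nu\ge\mu}Y_\nu$ finitely generated over $\mathbb Z$. The weight $\mu$ part of its bar complex is bounded and finitely generated. When its homology is finite, put
$$t_\mu(Y)=\sum_j(-1)^jv_p|H_j^-(Y)_\mu|.$$
This is additive in short exact sequences. Let $\mathsf R=(\operatorname{ch}U^-)^{-1}$ be the Weyl–Kac denominator. If $Y_\nu$ is finite for all $\nu\ge\mu$, counting orders in the bar complex gives
$$t_\mu(Y)=[e^\mu]\Big(\mathsf R\sum_{\nu\ge\mu} v_p|Y_\nu|\,e^\nu\Big). \tag{6}$$

Abbreviate $\Delta=\Delta(\Lambda)$ and $\nabla=\nabla(\Lambda)$. The series $J=\sum_\nu v_p[\nabla_\nu:\Delta_\nu]e^\nu$ is Weyl invariant, because the operators $\exp(e_i)\exp(-f_i)\exp(e_i)$ preserve both lattices. Hence $J=\sum j_\mu\operatorname{ch}L(\mu)$, summed over dominant $\mu<\Lambda$. The Weyl–Kac formula gives $j_\mu=[e^\mu](\mathsf RJ)$.

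By (6), $j_\mu=t_\mu(\nabla)-t_\mu(\Delta)$. Proposition 7 gives $t_\mu(\Delta)=0$, so we also have
$$j_\mu=t_\mu(\nabla)+t_\mu(\Delta). \tag{7}$$

**Step 2: the right side of (7) depends only on a character.** Fix a dominant $\mu<\Lambda$. Then $|\mu+\hat\rho|^2<|\Lambda+\hat\rho|^2$.

Consider modules over $\mathbb Q$ in category $\mathcal O$ whose simple subquotients $L(\nu)$ all satisfy $|\nu+\hat\rho|^2=|\Lambda+\hat\rho|^2$. Each has a finite filtration whose quotients are simple or have no weight $\ge\mu$ [K, Lemma 9.6]. Such modules have no homology in weight $\mu$. For Verma modules this holds because $\nu\ne\mu$. For $L(\nu)$ it follows by induction on the height of $\nu-\mu$, using the maximal submodule of the Verma module.

Let $Y$ be a $U_{\mathbb Z}$-stable lattice in such a module. Let $Y^\vee$ be its graded dual, with the action defined by the anti-involution $e_i\leftrightarrow f_i$. Put
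$$I(Y)=t_\mu(Y)+t_\mu(Y^\vee).$$
If $Y'\subset Y$ are lattices in the same module, the weight spaces of $Y/Y'$ and $Y'^\vee/Y^\vee$ have equal orders. Then (6) gives $I(Y')=I(Y)$. Taking intersections shows that $I$ is independent of the lattice.

It is also additive, since we may give a submodule the intersection lattice and a quotient the image lattice. Thus $I(Y)$ is a linear function of the multiplicities $[Y_{\mathbb Q}:L(\nu)]$ for $\nu\ge\mu$.

Let $\mathcal V(\nu)=U^-v_\nu$ be the Verma lattice. It is free over $U^-$, so $t_\mu(\mathcal V(\nu))=0$ for $\nu\neq\mu$. Equation (7) and the Weyl–Kac formula now give the finite sum
$$j_\mu=\sum_{w\in\widehat{\mathsf W}}\det(w)\,t_\mu\big(\mathcal V(w\cdot\Lambda)^\vee\big),\qquad w\cdot\Lambda=w(\Lambda+\hat\rho)-\hat\rho. \tag{8}$$

**Step 3: the Verma determinant with its constant.** Let $\mathcal P$ be the Kostant partition function and $K$ the central element. For positive real roots $\beta$ and integers $n,k\ge1$, define
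$$S(\nu,n\beta)=\frac{\langle\nu+\hat\rho,\beta^\vee\rangle-n}{n},\qquad S(\nu,k\delta)=\Big(\langle\nu+\hat\rho,K\rangle^r\,|P/Q^\vee|\Big)^{\tau(k)}.$$
Put $S(\nu,\xi)=1$ for all other $\xi$. We claim that the Gram determinant of $\mathcal V(\nu)_{\nu-\eta}$ is
$$\prod_{\xi>0}S(\nu,\xi)^{\mathcal P(\eta-\xi)}. \tag{9}$$
The Kac–Kazhdan formula [KK] says this up to a nonzero factor independent of $\nu$. It remains to compare leading forms in $\nu$.

The pairing of $x_1\cdots x_kv_\nu$ with $y_1\cdots y_{k'}v_\nu$, for negative root vectors $x_a,y_b$, has degree at most $\min(k,k')$. When $k=k'$, its degree $k$ part is the permanent of the matrix $(x_av_\nu,y_bv_\nu)$. By the basis theorem, the leading form of the determinant is therefore the Gram determinant of the divided power monomials in $\operatorname{Sym}(\widehat{\mathfrak n}^-)_{-\eta}$.

Let $b_\beta$ be the Gram determinant of the Chevalley basis of $\widehat{\mathfrak g}_{-\beta}$ for the form $(xv_\nu,yv_\nu)$. Then
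$$b_\beta=\langle\nu,\beta^\vee\rangle\quad(\beta\text{ real}),\qquad b_{m\delta}=(m\langle\nu,K\rangle)^r|P/Q^\vee|.$$
Diagonalize the form on each root space by a rational change of basis of determinant one. For an orthogonal basis vector $x$ of norm $b$, the vector $x^k/k!$ has norm $\prod_{n\le k}(b/n)$. If $x$ has weight $-\beta$, exactly $\mathcal P(\eta-n\beta)$ monomials of weight $-\eta$ are divisible by $x^n$. So the leading form is
$$\prod_{\beta>0}\prod_{n\ge1}\big(b_\beta/n^{\dim\widehat{\mathfrak g}_\beta}\big)^{\mathcal P(\eta-n\beta)}.$$
Since $\prod_{mn=k}(m/n)=1$, this is also the leading form of (9). The claim follows.

**Step 4: a $p$-adic deformation.** Let $\nu=w\cdot\Lambda$ and $\eta=\nu-\mu>0$. We show that
$$t_\mu(\mathcal V(\nu)^\vee)=v_pS(\nu,\eta). \tag{10}$$
Here $S(\nu,\eta)\neq0$, because $\kappa\ne0$ and $|\nu+\hat\rho|^2\neq|\mu+\hat\rho|^2$.

Put $\nu_N=\nu+p^N\hat\rho$. For large $N$, all $S(\nu_N,\xi)$ with $0<\xi\le\eta$ are nonzero. Then $\mathcal V(\nu_N)\to\mathcal V(\nu_N)^\vee$ is injective with finite cokernel in weights $\ge\nu_N-\eta$. By (6) and (9),
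$$t_{\nu_N-\eta}(\mathcal V(\nu_N)^\vee)=v_pS(\nu_N,\eta).$$
For large $N$ the right side equals $v_pS(\nu,\eta)$.

The complexes computing the left side consist of fixed free abelian groups. Their differentials have entries polynomial in $\nu_N$, so they converge $p$-adically to the differentials for $\nu$. The limit complex is exact over $\mathbb Q$ by Step 2. The ranks of nearby differentials cannot be smaller, and because $d^2=0$ they cannot be larger.

In a complex of free groups that is exact over $\mathbb Q$, the order of $H_j$ is the gcd of the minors of $d_{j+1}$ of size $\operatorname{rank}d_{j+1}$. Its valuation therefore equals that of the limit for large $N$. This proves (10).

**Step 5: collecting terms.** Insert (10) into (8). If $w\cdot\Lambda=\mu+k\delta$, dominance forces $w=1$. These terms give the second sum in Theorem 2.

The remaining terms have $w(\Lambda+\hat\rho)=\mu+\hat\rho+n\beta$ for a positive real root $\beta=\alpha+j\delta$. Define $m$ by
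$$m-n=\langle\mu+\hat\rho,\beta^\vee\rangle=(y,\alpha^\vee)+j\kappa/d_\alpha.$$
Then $S(w\cdot\Lambda,n\beta)=m/n$, and $\beta>0$ is equivalent to $m>n$. Also
$$|\mu+\hat\rho+n\beta|^2-|\mu+\hat\rho|^2=2d_\alpha mn.$$
A weight of level $\kappa$ is determined by its finite part and its norm. Hence these terms contribute
$$\sum\operatorname{sg}_\lambda(y+n\alpha)\,v_p(m/n),$$
summed over the solutions of (3) with $m>n$.

The map $(\alpha,m,n)\mapsto(-\alpha,n,m)$ preserves (3). It reverses the signs of both factors of the summand, because
$$y-m\alpha\equiv s_\alpha(y+n\alpha)\pmod{\kappa\mathbb Z\alpha^\vee}.$$
Terms with $m=n$ contribute nothing. So the sum over $m>n$ is half of the full sum, which gives (2). ∎

## 5. Proof of Theorem 3

Let $p\equiv\epsilon\pmod M$ with $\epsilon=\pm1$. Given a solution of (3), write $m=p^am'$ and $n=p^bn'$ with $p\nmid m'n'$. Exchange the $p$-parts by setting
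$$(\tilde\alpha,\tilde m,\tilde n)=(\epsilon^{a+b}\alpha,\ p^bm',\ p^an').$$
Then $\tilde m\tilde n=mn$, and
$$\tilde m\equiv\epsilon^{a+b}m,\qquad \tilde n\equiv\epsilon^{a+b}n\pmod M.$$
Since $\kappa/d_\alpha$ divides $M$, this map is an involution on the solutions of (3).

We have $\tilde n\tilde\alpha-n\alpha\in M\mathbb Z\alpha\subset\kappa Q^\vee$. So the involution preserves $\operatorname{sg}_\lambda(y+n\alpha)$, while it negates $v_p(m/n)$. Therefore the coefficient of $\log p$ in every $c(\Lambda,\mu)$ is zero.

The prime factors of $|P/\kappa Q^\vee|$ divide $M|P/Q|$, and $p\nmid M$. Since $p\ge M-1$, it can divide $|P/Q|$ only when $\mathfrak g=\mathfrak{sl}_p$ and $\ell=1$. Thus for good $p$, Theorem 2 shows that every index $[\nabla(\Lambda)_\nu:\Delta(\Lambda)_\nu]$ is prime to $p$. This proves irreducibility. It also gives $R\nabla^\nu=R\Delta^\nu$ for every $\nu\in P_\ell$.

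Suppose that $\pi(\mathcal Y)(\Delta^\lambda_0\otimes\Delta^\mu_0)\subset R\Delta_0^\nu$. Choose an integer $N$, invertible in $R$, that clears the denominators of $\pi(\mathcal Y)$. Applying (1) to $N\mathcal Y$ shows that $\mathcal Y$ is $R$-natural. The converse is immediate.

The $R$-natural operators are therefore the intersection of the $\mathbb Q$-space of rational operators with a full $R$-lattice of top components. This intersection is free, and its rank is the fusion rule. ∎

## 6. Proof of Theorem 4

Theorem 3 gives 1⇒2. McRae's theorem (1) gives 2⇒3, and 3⇒4 is trivial.

Assume statement 4. Call a series in $z^c\mathbb Q[[z]]$ *bounded* if the $p$-adic valuations of its coefficients are bounded below. Every four-point series formed from rational operators and rational vectors is then bounded. We will exhibit hypergeometric series among these.

### 6.1. Squares of weights

Let $\omega,\lambda,\lambda+\xi\in P_\ell$ with $\xi\in\mathsf W\omega$. Then the fusion rule $N_{\omega,\lambda}^{\lambda+\xi}$ is $1$. To see this, use the Kac–Walton formula (see [T]):
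$$N_{\omega,\lambda}^{\nu}=\sum_{w\in\widehat{\mathsf W}}\det(w)\dim E^\omega_{w(\nu+\rho)-\lambda-\rho}.$$
For $x,y$ in the open fundamental alcove and $w\ne1$, we have $|wy-x|>|y-x|$. All weights of $E^\omega$ have length at most $|\xi|$. So only $w=1$ contributes when $\nu=\lambda+\xi$.

Fix a fundamental weight $\omega=\omega_i$ with $2\omega\in P_\ell$. Put $M_i=\kappa/d_{\alpha_i}$ and $s=1/M_i$.

A *square of type $i$* consists of a weight $\lambda$ and an element $w\in\mathsf W$ with $\alpha=w\alpha_i>0$, such that
$$\lambda,\quad\lambda+\xi,\quad\lambda+\xi',\quad\lambda+\xi+\xi'\ \in P_\ell,\qquad\text{where }\xi=w\omega,\quad \xi'=\xi-\alpha.$$
Its *width* is $a=(\lambda+\rho,\alpha^\vee)$. Note that $0<as<1$.

**Lemma 8.** If there is a square of type $i$ and width $a\ge2$, then both series
$$F_\pm(z)={}_2F_1(s,\ s\pm as;\ 1\pm as;\ z)$$
are bounded.

*Proof.* This is the standard rank two reduction of the Knizhnik–Zamolodchikov equation [KZ].

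Put $\gamma=(\omega,\omega)/\kappa$. Compose the operator $v\otimes\mathbf 1\mapsto e^{zL(-1)}v$ on $W^\omega$ with an operator of type $\binom{W^{2\omega}}{W^\omega\,W^\omega}$. On highest weight vectors this gives $(1-z)^\gamma$. Its boundedness forces $\gamma\in\mathbb Z_{(p)}$. Hence $(1-z)^{-\gamma}$ is bounded too.

Put $\nu=\lambda+\xi+\xi'$. Choose nonzero rational operators along either path from $\lambda$ to $\nu$ around the square. Define a functional on $E^\omega\otimes E^\omega\otimes E^\lambda$ by
$$\Psi(x\otimes y\otimes u)=\langle v_\nu^*,\mathcal Y_2(x,1)\mathcal Y_1(y,z)u\rangle,$$
where $v_\nu^*$ extracts the coefficient of $v_\nu$. It is nonzero, because both top components are surjective. It kills the image of the diagonal action of $\mathfrak n^-$. It satisfies the KZ equation
$$\kappa\Psi'=\Psi\circ\Big(\frac{\Omega_{12}}{z-1}+\frac{\Omega_{23}}z\Big),\qquad \Omega=\Omega_{\mathfrak h}+\sum_{\beta>0}d_\beta(e_\beta\otimes f_\beta+f_\beta\otimes e_\beta).$$

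By $\mathfrak n^-$-invariance, $\Psi$ is determined by its restriction to $(E^\omega\otimes E^\omega)_{\xi+\xi'}\otimes v_\lambda$. This space is two-dimensional, since $\xi+\xi'$ is conjugate to $2\omega_i-\alpha_i$. Choose a rational vector $v\neq0$ of weight $\xi$, put $v'=f_\alpha v$, and set
$$\psi_1=\Psi(v'\otimes v\otimes v_\lambda),\qquad\psi_2=\Psi(v\otimes v'\otimes v_\lambda).$$

On a vector $y$ of extremal weight $\zeta$, the Casimir identity shows that $\sum_{\beta>0}d_\beta f_\beta e_\beta$ acts by $(\omega-\zeta,\rho)$. Using $\mathfrak n^-$-invariance, we obtain
$$\Psi(\Omega_{23}(x\otimes y\otimes v_\lambda))=\big((\zeta,\lambda+\rho)-(\omega,\rho)\big)\Psi(x\otimes y\otimes v_\lambda)-\sum_{\beta>0}d_\beta\Psi(f_\beta x\otimes e_\beta y\otimes v_\lambda).$$
In our basis, $\Omega_{12}/\kappa$ has diagonal entries $\gamma-s$ and off-diagonal entries $s$.

Write $\psi_j=z^c(1-z)^\gamma g_j$, where $\kappa c=(\xi',\lambda+\rho)-(\omega,\rho)$. The $g_j$ are bounded, and the KZ equation becomes
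$$g_1'=\frac{as}zg_1+\frac{s(g_2-g_1)}{z-1},\qquad g_2'=-\frac szg_1+\frac{s(g_1-g_2)}{z-1}.$$
Put $G=g_1+g_2$ and $\vartheta=z\,d/dz$. Adding the equations gives $\vartheta G=(a-1)sg_1$, so $G\ne0$. Eliminating $g_1$ gives
$$\vartheta(\vartheta-as)G=z(\vartheta+s)(\vartheta+s-as)G.$$
The path through $\lambda+\xi'$ gives $G\in\mathbb Q[[z]]$, hence a nonzero multiple of $F_-$. The path through $\lambda+\xi$ gives $G\in z^{as}\mathbb Q[[z]]$, hence a nonzero multiple of $z^{as}F_+$. ∎

### 6.2. Denominators

The digit argument below follows ideas of Dwork, Christol, and Franc–Gannon–Mason [FGM].

**Lemma 9.** (a) If $p\mid M_i$ and $a=2<M_i$, then $F_-$ is unbounded.

(b) Suppose that $p\nmid M_i$ and $p\not\equiv\pm1\pmod{M_i}$. Let $u\le M_i/2$ be the largest positive integer congruent to some $\pm p^k$ modulo $M_i$, and put $a=\lfloor M_i/u\rfloor$. Then $2\le a<\sqrt{M_i}$, and one of $F_\pm$ is unbounded.

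*Proof.* (a) Let $e=v_p(M_i)$. The $n$-th coefficient is $(s)_n(-s)_n/((1-2s)_n\,n!)$. Its numerator has valuation $-2en$, and its denominator has valuation at least $-en$.

(b) We have $u\ge2$ and $\gcd(u,M_i)=1$. Hence $a\ge2$ and $au<M_i<(a+1)u$. If $a>u$, then $u<u^2<M_i-u$, and one of $u^2$, $M_i-u^2$ contradicts the maximality of $u$. So $a^2\le au<M_i$.

The $n$-th coefficient of $F_\pm$ is
$$\binom{A+n}n\binom{B+n}n\Big/\binom{C+n}n,\qquad A=s-1,\quad B=s\pm as-1,\quad C=\pm as. \tag{11}$$
For $X\in\mathbb Z_p$, let $[X]_k\in[0,p^k)$ be its residue modulo $p^k$. Write $\{\cdot\}$ for the fractional part, and put $\phi_k=\{-p^{-k}/M_i\}$, with the inverse taken modulo $M_i$. If $X\in js+\mathbb Z$ and $M_i\nmid j$, then for large $k$
$$[X]_k=X+p^k\{j\phi_k\}.$$

Put $x=u/M_i$. One of the values $\phi_k=x$ and $\phi_k=1-x$ occurs for infinitely many $k$. Take $F_+$ in the first case and $F_-$ in the second. The fractional parts $\{j\phi_k\}$ attached to $(A,B,C)$ are, respectively,
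$$\big(x,\ (a+1)x-1,\ ax\big)\qquad\text{and}\qquad\big(1-x,\ (a-1)x,\ ax\big).$$
In both cases all entries are nonzero and the last is strictly the largest. So $[C]_k-\max([A]_k,[B]_k)\to\infty$ along these $k$.

Let $k_A$ and $k_B$ be the highest positions below $k$ where the base $p$ digits of $A$ and of $B$, respectively, differ from those of $C$. At these positions the digit of $C$ is the larger one. Both positions tend to infinity with $k$. By symmetry, assume $k_A\le k_B$.

Write $C_j$ for the digits of $C$. Define an integer $n$ with digit $p-C_{k_A}$ at position $k_A$, digits $p-1-C_j$ for $k_A<j\le k_B$, and zeros elsewhere. Then:

- adding $n$ to $C$ produces a carry at every position from $k_A$ to $k_B$;
- adding $n$ to $A$ produces no carry;
- adding $n$ to $B$ produces no carry out of position $k_B$, and so at most $k_B-k_A$ carries.

By Kummer's theorem, $v_p\binom{X+n}n$ is the number of carries in $X+n$. Now let $n$ be a sum of $t$ such integers with disjoint blocks of digits. For $A$ and $B$ no carry leaves a block, and for $C$ all the listed carries persist. So (11) has valuation at most $-t$. Since $t$ is arbitrary, the series is unbounded. ∎

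By Lemmas 8 and 9, we have $p\equiv\pm1\pmod{M_i}$ as soon as squares of type $i$ exist with width $2$ and with every width $a$ in the range $2\le a<\sqrt{M_i}$.

### 6.3. Existence of squares

The condition $2\omega_i\in P_\ell$ holds for every choice below.

*Exceptional types.* Take $w=1$ and $\lambda=(a-1)\omega_i$. The four weights are dominant, and the width is $a$.

In types $E_6,E_7,F_4,G_2$, choose $i$ with $(\omega_i,\theta)=1$. Then $M_i=M$, and the four weights lie in $P_\ell$ if $a+1\le\ell$. This holds for $a<\sqrt M$, since $M\le\ell^2$ when $\ell\ge6$.

In type $E_8$, choose $\omega_i=\theta$. The requirement is then $2a+1\le\ell$. It follows from $a^2<\ell+30$ when $\ell\ge13$.

*Classical types.* Use standard coordinates $\varepsilon_1,\dots,\varepsilon_n$ and take $i=1$. For $b\ge1$ and $2\le j\le n$, put
$$\lambda=b\varepsilon_1+\varepsilon_2+\dots+\varepsilon_{j-1},\qquad\xi=\varepsilon_1,\qquad\xi'=\varepsilon_j.$$
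This is a square of width $b+j-1$ provided that $b\le\ell-1$ in types $A,C$, or $b\le\ell-2$ in types $B,D$. We obtain all widths from $2$ to the value $a_{\max}$ below.

| $\mathfrak g$ | $M_1$ | $a_{\max}$ |
|---|---|---|
| $\mathfrak{sl}_n$, $n\ge2$ | $n+\ell$ | $n+\ell-2$ |
| $\mathfrak{sp}_{2n}$, $n\ge2$ | $2(n+\ell+1)$ | $n+\ell-2$ |
| $\mathfrak{so}_{2n+1}$, $n\ge3$ | $2n+\ell-1$ | $n+\ell-3$ |
| $\mathfrak{so}_{2n}$, $n\ge4$ | $2n+\ell-2$ | $n+\ell-3$ |

Under our hypotheses, $a_{\max}\ge2$ and $(a_{\max}+1)^2\ge M_1$. Hence $p\equiv\pm1\pmod{M_1}$. Outside type $B$ we have $M_1=M$, and the proof is complete.

In type $B$ we have shown that $p\equiv\pm1\pmod\kappa$, where $\kappa\ge8$. In particular $p\nmid2\kappa$. If $p\not\equiv\pm1\pmod{2\kappa}$, then $p\equiv\pm(\kappa-1)\pmod{2\kappa}$. Apply Lemma 9(b) with $i=n$, so that $M_n=2\kappa$. It gives $u=\kappa-1$ and $a=2$. But $\lambda=\omega_n$, $w=1$ is a square of type $n$ and width $2$ when $\ell\ge3$. This contradicts Lemma 8. ∎

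## 7. Examples for $\mathfrak{sl}_2$

**A check of Theorem 2.** Let $\Lambda=\Lambda_0+2\Lambda_1$. In weight $\Lambda-\alpha_1-\delta$, the lattice $\Delta(\Lambda)$ has basis $f_1^{(2)}f_0v$, $f_1f_0f_1v$, $f_0f_1^{(2)}v$. Direct computation gives the Gram determinant
$$\det\begin{pmatrix}6&6&1\\6&16&6\\1&6&5\end{pmatrix}=140.$$
Theorem 2 gives $2\cdot10\cdot7$. The three factors come from $\mu=\Lambda-\alpha_1$, $\Lambda-\delta$ and $\Lambda-\alpha_1-\delta$.

**An explicit counterexample to Wang's conjecture.** For $\Lambda=3\Lambda_1$ and $\mu=\Lambda-\alpha_1-4\delta$, formula (2) gives $c(\Lambda,\mu)=\log23$. So this level $3$ Weyl module is reducible in characteristic $23$, although $23>2\ell^2+\ell-3=18$.

**A discrepancy with the literature.** Table 1 of [W], compiled from [La], lists seven pairs $(\ell,p)$ as having a reducible Weyl module. Five agree with Theorem 4. The entries $(2,3)$ and $(4,11)$ are incompatible with Theorem 3.

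In both cases there is a Verma determinant factor divisible by $p$ that cancels in (2):
$$c(2\Lambda_1,\,2\Lambda_1-\alpha_1-\delta)=\log6-\log\tfrac32,\qquad c(4\Lambda_1,\,4\Lambda_1-\alpha_1-3\delta)=\log22-\log\tfrac{11}2.$$
The first cancellation can be checked by hand. That weight space has basis $f_1f_0f_1v$, $f_0f_1^{(2)}v$ and Gram matrix $\left(\begin{smallmatrix}8&4\\4&4\end{smallmatrix}\right)$. Its determinant is $16$, which is prime to $3$.
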